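\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Straightening Gross fibers]{SYZ mirrors of toric Calabi-Yau manifolds\\ by straightening Gross fibers}
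\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, Lau and Leung that the instanton-corrected SYZ mirror of a toric Calabi-Yau manifold is a conic bundle $uv=G(z)$, whose coefficients are generating functions of open Gromov-Witten invariants. Every fiber of the Gross fibration away from the wall is carried to the unit torus of a toric variety by an explicit biholomorphism, defined on a region containing all of its holomorphic disks. The two chambers differ only in the fan of this toric variety. Thus a single elementary classification of disks gives the wall-crossing formula, both for the Calabi-Yau manifold and for its toric modification, without any Lagrangian isotopy or cobordism of moduli spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Strominger, Yau and Zaslow \cite{SYZ}, the mirror of a Calabi-Yau manifold should be obtained by dualizing a special Lagrangian torus fibration and then correcting the result by counts of holomorphic disks. Toric Calabi-Yau manifolds provide a large class of examples where this can be done explicitly. Their fibrations were found by Goldstein \cite{Go} and Gross \cite{Gr}, and Auroux \cite{Au1,Au2} worked out the corrections for affine space. The general case is the main theorem of Chan-Lau-Leung \cite[Theorem 4.37]{CLL}, and was treated independently by Abouzaid-Auroux-Katzarkov \cite[Section 8]{AAK}. The purpose of this paper is to give a simpler proof of that theorem.

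Let us describe the result. Let $X$ be a toric Calabi-Yau $n$-fold whose fan has convex support and ray generators $v_0,\dots,v_{m-1}$. Then the corrected mirror of $X$ is the hypersurface $\check X=\{uv=G(z)\}$, where
\begin{equation}\label{G}
G(z)=(1+\delta_0)+\sum_{j=1}^{n-1}(1+\delta_j)z_j+\sum_{i=n}^{m-1}(1+\delta_i)\,q_{i-n+1}z^{v_i}.
\end{equation}
Here the $q_a$ are K\"ahler parameters and the $1+\delta_i$ are generating functions of open Gromov-Witten invariants. Furthermore, the semi-flat volume form extends to $\check X$, and the superpotential is a constant multiple of $u$. The precise statement is Theorem \ref{main}.

The substance of the theorem is a count of disks. The base of the fibration is divided by a wall into chambers $B_+$ and $B_-$, and the count is needed in each chamber, both in $X$ and in a partial compactification $X'$. In \cite{CLL} the fibers over $B_+$ are isotoped to moment map fibers, and the invariants are transported by a cobordism. The fibers over $B_-$ are handled by a reduction to $\C^n$, a second isotopy, and a separate computation for a symmetric fiber. The analogous statements for $X'$ are left without proof. The later treatments we know of \cite{CCLT,Ch,Yu} also rely on isotopies.

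We replace all of this by one change of variables. In suitable toric coordinates $(w,\zeta_1,\dots,\zeta_{n-1})$, a fiber away from the wall is given by
$$w\in\partial\Delta,\qquad \log|\zeta_j|=f_j(w),$$
where $\Delta\subset\C$ is a round disk. Choose holomorphic functions $h_j$ on $\Delta$ with real parts $f_j$ on $\partial\Delta$, and a M\"obius map $\phi$ from $\Delta$ to the unit disk. Then
\begin{equation}\label{Phi}
\Phi(w,\zeta)=\big(\phi(w),\,e^{-h_1(w)}\zeta_1,\dots,e^{-h_{n-1}(w)}\zeta_{n-1}\big)
\end{equation}
takes the fiber to the unit torus. If $0\in\Delta$, we arrange that $\phi(0)=0$, and $\Phi$ extends across the toric divisors of $X$. If $0\notin\Delta$, there are no toric divisors over $\Delta$, and $\Phi$ takes values in the toric manifold with the single ray $v_0$. So \emph{crossing the wall downwards deletes the rays $v_1,\dots,v_{m-1}$}, and the disks in all four cases can be listed at once.

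\begin{remark}
Several ingredients come from earlier work. The use of $w$ and the maximum principle to control disks is due to Auroux \cite{Au1}. Our classification of disks on the unit torus is the index two case of the argument of Cho-Oh \cite{CO}, which we include. The functions $e^{h_j}$ are classical outer functions, and division by such functions has been applied to individual disks in conic fibrations, for instance by Alston \cite{Al}. Closest in spirit is the work of Hong-Kim-Lau-Zheng \cite{HKLZ}, where the Riemann mapping theorem is used to match certain polygons with disks bounded by a toric fiber. Our contribution is to apply the outer functions to the ambient space, so that whole moduli problems become isomorphic. The passage from the disk counts to the mirror follows \cite{CLL}.
\end{remark}

\noindent\textbf{Example: $X=K_{\PP^2}$.} Take $v_0=(0,0,1)$, $v_1=(1,0,1)$, $v_2=(0,1,1)$ and $v_3=(-1,-1,1)$. A straightened fiber over $B_-$ is the unit torus in $\C\times(\C^\times)^2$, which bounds one family of index two disks. A straightened fiber over $B_+$ is the unit torus in $K_{\PP^2}$, which bounds four such families. Only the family meeting the zero section acquires sphere bubbles. Equating the two counts gives
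$$uv=1+\delta_0+z_1+z_2+\frac{q}{z_1z_2}.$$
We do not evaluate the series $\delta_i$ here; this is done in \cite{CCLT}.\hfill$\square$

\medskip

Section \ref{sec:SYZ} recalls the definitions needed to state the theorem, and Section \ref{sec:toric} contains the proof. Besides standard toric geometry \cite{CLS,Gu}, we use only the construction of the open Gromov-Witten invariants themselves, as summarized in Section \ref{sec:GW}. No result of \cite{CLL} is assumed.

\section{The SYZ mirror construction}\label{sec:SYZ}

\subsection{Open Gromov-Witten invariants}\label{sec:GW}

Let $L$ be a Lagrangian torus in a K\"ahler manifold, with its translation-invariant spin structure. Suppose that every non-constant stable disk bounded by $L$ has Maslov index at least two. For a disk class $\beta$ of index two, let $\cM_1(L,\beta)$ be the moduli space of stable disks with one boundary marked point. When this space is compact, Fukaya-Oh-Ohta-Ono \cite{FOOO} provide it with a virtual fundamental cycle, and $n_\beta\in\Q$ is the degree of the evaluation map from this cycle to $L$. For classes of any other index, $n_\beta=0$. We need two features of the construction.

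\begin{enumerate}
\item[(a)] If $\cM_1(L,\beta)$ consists of regular smooth disks, then $n_\beta$ is the ordinary degree. The orientations are such that the disks $t\mapsto(tp_0,p_1,\dots,p_{n-1})$, bounded by the unit torus in $\C\times(\C^\times)^{n-1}$, count positively \cite{CO}.

\item[(b)] In general, a Kuranishi chart consists of the maps $u$ near a given stable disk which satisfy $\bar\partial u\in E(u)$, and the Kuranishi map is $u\mapsto\bar\partial u$. The obstruction spaces $E(u)$ are obtained as follows. At finitely many stable disks one chooses finite-dimensional spaces of $(0,1)$-forms which span the cokernel of the linearized operator, and one transports them to nearby maps; see \cite[Section 7.1]{FOOO} and \cite{FOOOK}. The number $n_\beta$ does not depend on these choices.
\end{enumerate}

By unique continuation, the forms in (b) can be supported in any open set which meets every component of the domain. Note also that the charts and their orientations do not involve the symplectic form.

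\subsection{T-duality with corrections}\label{sec:Tduality}

Let $\mu$ be a Lagrangian torus fibration with base $B$ and fibers $F_r$, and let $B_0$ be the set of regular values in the interior of $B$. The \emph{wall} $H\subset B_0$ is the set of $r$ for which $F_r$ bounds a non-constant stable disk of index less than two. The components of $B_0-H$ are the \emph{chambers}.

The semi-flat mirror is the space of pairs $(F_r,\nabla)$, where $r\in B_0$ and $\nabla$ is a flat $U(1)$-connection on $F_r$. We denote its projection to $B_0$ by $\check\mu$. A continuous family of disk classes $\beta$ determines a holomorphic function
$$Z_\beta=\exp\Big(-\int_\beta\omega\Big)\Hol_\nabla(\partial\beta).$$
Let $D_k$ be the divisors lying over the facets of $B$. Over $B_0-H$ put
\begin{equation}\label{FT}
\tilde z_k=\sum_\beta(\beta\cdot D_k)\,n_\beta Z_\beta,\qquad W=\sum_\beta n_\beta Z_\beta .
\end{equation}
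These are the fiberwise Fourier transforms of the generating functions called $\mathcal I_k$ and $\mathcal F_X$ in \cite{CLL}. The $\tilde z_k$ are the \emph{corrected coordinates} and $W$ is the \emph{superpotential}.

Each chamber has a ring of Laurent polynomials in its semi-flat coordinates. We identify the fraction fields of these rings by requiring that every $\tilde z_k$ be the same element for all chambers. Let $R$ be the ring which they generate together. The output of the construction is $Y=\Spec R$; see also Remark \ref{rings}.

As in \cite{CLL}, convergence is handled by a choice of coefficient field $\K$. One may always take the Novikov field, reading $e^{-a}$ as $T^a$. If the series converge, one may take $\K=\C$.

\section{Mirror construction for toric Calabi-Yau manifolds}\label{sec:toric}

\subsection{Gross fibrations and the toric modification}

Let $N$ and $M$ be dual lattices of rank $n\ge2$, and let $\TT=N\otimes\C^\times$. For $v\in N$ we write $t^v$ for the corresponding one-parameter subgroup. Let $X$ be a toric manifold whose fan $\Sigma$ has convex support, with ray generators $v_0,\dots,v_{m-1}$ and toric divisors $\sD_0,\dots,\sD_{m-1}$. We assume that $v_0,\dots,v_{n-1}$ span a cone, and let $\nu_0,\dots,\nu_{n-1}$ be the dual basis. The Calabi-Yau condition says that some $\unu\in M$ has $(\unu,v_i)=1$ for all $i$.

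Fix a toric K\"ahler form $\omega$, with moment map $\mu_0$ and moment polyhedron
$$P=\{\xi\in M_\R:\ \ell_i(\xi):=(\xi,v_i)-c_i\ge0\text{ for all }i\}.$$
We normalize so that $[\omega]=-\sum_i c_i[\sD_i]$.

Let $w,\zeta_1,\dots,\zeta_{n-1}$ be the characters of $\unu,\nu_1,\dots,\nu_{n-1}$. They are the coordinates on $\TT$ dual to the basis
$$v_0,\qquad v'_j:=v_j-v_0\quad(j=1,\dots,n-1).$$
The function $w$ is holomorphic on $X$, with divisor $\sum_i\sD_i$.

The \emph{toric modification} $X'$ is the toric variety of the polyhedron
$$P'=\{\xi\in P:\ (\xi,v'_j)\ge-K_1\text{ for }j=1,\dots,n-1\},$$
where $K_1$ is sufficiently large. We equip it with a toric K\"ahler form whose moment polyhedron is $P'$, and denote this form by $\omega$ too. Let $D_j$ be the toric divisor of $v'_j$, and put $D=D_1+\dots+D_{n-1}$. On $X'$ the function $w$ is still holomorphic with divisor $\sum_i\sD_i$.

\begin{lemma}\label{modif}
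For all sufficiently large $K_1$, the following hold.
\begin{enumerate}
\item $X'-D=X$, and the two K\"ahler classes agree on $X$. The open set $\{w\ne0\}\subset X'$ is $\C^\times\times\C^{n-1}$ with coordinates $(w,\zeta)$.
\item $D$ is $\Q$-Cartier, and $D\cdot C\ge0$ for every compact curve $C\subset X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Once every vertex of $P$ satisfies the new inequalities strictly, the cones of the fan of $X'$ containing no $v'_j$ are those of $\Sigma$. The new facets have a common ray in the direction $\unu$, so the cones containing no $v_i$ are the faces of $\langle v'_1,\dots,v'_{n-1}\rangle$. The K\"ahler class of $X'$ is that of $K_1D-\sum_ic_i\sD_i$. This proves (1).

The point where $n$ independent bounding hyperplanes meet depends affinely on $K_1$, and so does the value of each defining inequality at that point. These finitely many affine functions have constant signs for large $K_1$, so the fan is eventually independent of $K_1$. On this fixed variety, the $\R$-divisor $KD-\sum_ic_i\sD_i$ is ample for all $K\ge K_1$. Taking the difference of two such divisors shows that $D$ is $\Q$-Cartier. Letting $K\to\infty$ shows that $D\cdot C\ge0$.
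\end{proof}

\begin{remark}\label{singular}
The variety $X'$ can be singular along $D\cap\{w=0\}$. For example, if $c_0=c_1=c_2=0$ in the example of the introduction, then four facets of $P'$ meet at $(-K_1,-K_1,K_1)$. We allow such singularities, since the disks to be counted will avoid them.

It is also not enough to choose $K_1$ so that no inequality is redundant, which is the condition written in \cite[Definition 4.15]{CLL}. For $K_{\PP^2}$, with another choice of $v_0$, a new facet may cut off a corner of the compact facet. This creates a curve of Chern number $-1$, and hence stable disks of negative index.
\end{remark}

From now on $\cX$ stands for either $X$ or $X'$. When $\cX=X$, we set $D=0$ and ignore all mention of $D_j$ and $\beta'_j$ for $j\geq1$. Fix $K_2>0$. The \emph{Gross fibration} \cite{Go,Gr} of $\cX$ is
$$\mu=\big([\mu_0],\ |w-K_2|^2-K_2^2\big):\ \cX\to M_\R/\R\unu\times\R .$$
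Its first component is the moment map of the compact subtorus $T^{n-1}$ preserving $w$, and its regular fibers are Lagrangian tori. The divisors over the facets of its image $B$ are $D_0:=\{w=K_2\}$ and $D_1,\dots,D_{n-1}$.

For $r=(r_1,r_2)$ in the interior of $B$, the fiber $F_r$ lies over the boundary of the disk
$$\Delta_r=\{w\in\C:\ |w-K_2|^2\le K_2^2+r_2\}.$$
Let $B_\pm$ be the part of the interior of $B$ where $\pm r_2>0$. Then $0$ is an interior point of $\Delta_r$ for $r\in B_+$, and $0\notin\Delta_r$ for $r\in B_-$.

\begin{lemma}\label{graph}
Every $r\in B_\pm$ is a regular value, and there are smooth functions $f_j:\partial\Delta_r\to\R$ such that
$$F_r=\{(w,\zeta)\in\TT:\ w\in\partial\Delta_r,\ \log|\zeta_j|=f_j(w)\text{ for }j=1,\dots,n-1\}.$$
\end{lemma}

\begin{proof}
The fiber avoids $D$ and $\{w=0\}$, so it lies in $\TT$. Use the coordinates $x=(\log|w|,\log|\zeta_1|,\dots,\log|\zeta_{n-1}|)\in N_\R$. Then $\mu_0=\der\varphi$ for a function $\varphi(x)$ with positive definite Hessian, and $\der\varphi$ maps onto the interior of the moment polyhedron \cite{Gu}. Lift $r_1$ to a point $\xi$ of this interior. The strictly convex function $\varphi-\xi$ has a critical point, so it is proper.

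The equation $[\mu_0]=r_1$ says that $x$ is a critical point of the restriction of $\varphi-\xi$ to the hyperplane on which $\log|w|$ is fixed. Each such hyperplane contains exactly one critical point, and it is nondegenerate. Hence this point depends smoothly on $|w|$, and $([\mu_0],w)$ is a submersion there.
\end{proof}

\subsection{Topological considerations}

\subsubsection{The Maslov index}
Consider the form
$$\Omega=\der\log(w-K_2)\wedge\der\log\zeta_1\wedge\dots\wedge\der\log\zeta_{n-1}.$$
It is $w/(w-K_2)$ times the invariant volume form of $\TT$, so it has no zeros and its pole divisor is $D_0+D$. A regular fiber is $T^{n-1}$-invariant, and $\der\log(w-K_2)$ is imaginary along it. Therefore $\Omega$ has constant phase on the fiber. The Maslov index of a disk is then twice the number of zeros of the anticanonical section $\Omega^{-1}$ on it \cite[Lemma 3.1]{Au1}:
\begin{equation}\label{maslov}
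\operatorname{ind}(\beta)=2\,\beta\cdot(D_0+D).
\end{equation}
For a stable disk passing through a singular point of $X'$, we take \eqref{maslov} as the definition of the index. Classes of all other disks are taken in the smooth locus.

\subsubsection{Semi-flat coordinates}
Suppose $r\in B_0$ and $r_2=0$. A lift of $r_1$ to a line in $M_\R$ meets $\partial P$ exactly once, so $F_r\cap\{w=0\}$ is a single $T^{n-1}$-orbit. This orbit lies in the open stratum of one divisor $\sD_i$, because on $\sD_i\cap\sD_k$ a circle in $T^{n-1}$ acts trivially and $\mu$ is critical.

Let $U$ be the union of $B_+$, $B_-$ and the set of those $r\in B_0$ with $r_2=0$ for which $i=0$. It is connected, and the fibers over $U$ lie in the affine chart
$$V=\C\times(\C^\times)^{n-1}\subset X$$
of the ray $v_0$, whose coordinates are $(w,\zeta)$. By Lemma \ref{graph}, the functions $\arg(w-K_2),\arg\zeta_1,\dots,\arg\zeta_{n-1}$ are angular coordinates on the fibers over $B_\pm$. By continuity they determine a basis $\lambda_0,\dots,\lambda_{n-1}$ of $\pi_1(F_r)$ for all $r\in U$.

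Fix $r_0\in B_+$. Let $\gamma_k$ be the cylinder swept out by $\lambda_k$ along a path in $U$ from $r_0$ to $r$. The semi-flat coordinates are
$$z_k=\exp\Big(-\int_{\gamma_k}\omega\Big)\Hol_\nabla(\lambda_k),\qquad k=0,\dots,n-1.$$
They do not depend on the path, since $V$ lies in a chart $\C^n\subset X$, where $\omega$ is exact. The semi-flat volume form is
$$\der\log z_1\wedge\dots\wedge\der\log z_{n-1}\wedge\der\log z_0.$$
By Stokes' theorem, if $\beta$ is a continuous family of disk classes with $\partial\beta=\sum a_k\lambda_k$, then $Z_\beta$ is a constant times $\prod z_k^{a_k}$.

\subsubsection{Disk classes}
Over all of $U$ we have the following continuous families.
\begin{itemize}
\item The group $\pi_2(V,F_r)$ is the kernel $\Z\lambda_0$ of $\pi_1(F_r)\to\pi_1(V)$. Let $\beta_0$ be its generator with boundary $\lambda_0$.
\item For $\cX=X'$, let $\beta'_j$ be the class of the disk $t\mapsto t^{v'_j}\cdot p$, $|t|\le1$, where $p\in F_r$ and $w(p)\neq0$. Its boundary is $\lambda_j$.
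\end{itemize}

For $r\in B_+$, the inclusion $F_r\subset\TT$ is a homotopy equivalence by Lemma \ref{graph}. So, exactly as for a moment map fiber, $\pi_2(X,F_r)$ is the free abelian group on the basic classes $\beta_0,\dots,\beta_{m-1}$, which are characterized by $\beta_i\cdot\sD_k=\delta_{ik}$. The class $\beta_0$ agrees with the one above, since $V$ meets only $\sD_0$. The functions $w$ and $w-K_2$ have the same winding numbers on $F_r$, so
$$\partial\beta_i=\lambda_0+\sum_{j=1}^{n-1}(\nu_j,v_i)\lambda_j.$$
In particular, for $a=1,\dots,m-n$ the class
$$S_a=\beta_{a+n-1}-\sum_{j=0}^{n-1}(\nu_j,v_{a+n-1})\beta_j$$
lies in $H_2(X,\Z)$. The K\"ahler parameters are $q_a=\exp(-\int_{S_a}\omega)$.

We rescale $z_1,\dots,z_{n-1}$ by constants so that $Z_{\beta_j}=Z_{\beta_0}z_j$ for $1\le j<n$. This does not change the volume form. Write $z^{v_i}=\prod_{j=1}^{n-1}z_j^{(\nu_j,v_i)}$. Using $\sum_{j=0}^{n-1}(\nu_j,v_i)=1$, we obtain
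\begin{equation}\label{weights}
\begin{aligned}
Z_{\beta_0}&=C_0z_0,& Z_{\beta'_j}&=C'_jz_j &&\text{over }U,\\
Z_{\beta_j}&=C_0z_0z_j,\quad& Z_{\beta_i}&=C_0z_0\,q_{i-n+1}z^{v_i}\quad &&\text{over }B_+,
\end{aligned}
\end{equation}
for $1\le j<n\le i<m$. Here $C_0=\exp(-\int_{\beta_0(r_0)}\omega)$, and the $C'_j$ are nonzero constants.

\subsection{Straightening the fibers}

Let $\DD$ be the closed unit disk, and let $\bT\subset\TT$ be the unit torus $|w|=|\zeta_1|=\dots=|\zeta_{n-1}|=1$. Put $\cX_+=\cX$. Let $\cX_-$ be $\C\times(\C^\times)^{n-1}$ if $\cX=X$, and $\C\times\C^{n-1}$ if $\cX=X'$, with coordinates $(w,\zeta)$. Thus $\cX_-$ is a toric manifold with the ray $v_0$, and with the rays $v'_j$ in the second case. We denote its toric divisors by $\sD_0$ and $D_j$ as before.

\begin{prop}\label{straight}
For $r\in B_\pm$ there is a biholomorphism, smooth up to the boundary,
$$\Phi:\{x\in\cX:\ w(x)\in\Delta_r\}\longrightarrow\{x\in\cX_\pm:\ |w(x)|\le1\}$$
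which has the form \eqref{Phi} on $\TT$. It takes $F_r$ to $\bT$ and preserves $D_1,\dots,D_{n-1}$. For $r\in B_+$ it preserves every $\TT$-orbit, and acts on $\{w=0\}$ by an element of $\TT$.
\end{prop}

\begin{proof}
Let $h_j$ be a holomorphic function on $\Delta_r$ with real part $f_j$ on $\partial\Delta_r$. It is smooth up to the boundary because $f_j$ is smooth. Let $\phi:\Delta_r\to\DD$ be a M\"obius isomorphism. By Lemma \ref{graph}, formula \eqref{Phi} takes $F_r$ to $\bT$.

If $r\in B_-$, then $w\ne0$ on $\Delta_r$. The source of $\Phi$ is therefore $\Delta_r\times(\C^\times)^{n-1}$ or $\Delta_r\times\C^{n-1}$, and \eqref{Phi} is the required map.

If $r\in B_+$, choose $\phi$ with $\phi(0)=0$. Then
$$\tau(w)=\big(\phi(w)/w,\ e^{-h_1(w)},\dots,e^{-h_{n-1}(w)}\big)$$
is a holomorphic map $\Delta_r\to\TT$, and \eqref{Phi} reads $\Phi(x)=\tau(w(x))\cdot x$. In this form $\Phi$ is defined on all of $w^{-1}(\Delta_r)$, and its inverse is $y\mapsto\tau(\phi^{-1}(w(y)))^{-1}\cdot y$.
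\end{proof}

In angular coordinates, $\Phi:F_r\to\bT$ reparametrizes the first circle, preserving its orientation, and shifts the other angles by the real-valued functions $-\operatorname{Im}h_j$. So it is isotopic to the identity, and respects the spin structures.

\subsection{Wall crossing}

\begin{lemma}\label{disks}
Let $r\in B_\pm$. Every non-constant stable disk bounded by $F_r$ lies in $w^{-1}(\Delta_r)$ and has index at least two. Under $\Phi$, those of index two correspond exactly to the following, where $p\in\bT$ and $t\in\DD$:
\begin{enumerate}
\item the disks $t\mapsto t^{v'_j}\cdot p$, if $\cX=X'$;
\item the disks $t\mapsto t^{v_i}\cdot p$, where $v_i$ is a ray of $\cX_\pm$. If $r\in B_+$, a tree of spheres contained in $X$ may be attached at $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w$ is constant on each sphere component, and $|w-K_2|$ obeys the maximum principle on each disk component. So the stable disk lies in $w^{-1}(\Delta_r)$, and we may apply $\Phi$ and work with $(\cX_\pm,\bT)$.

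The fibers of $w$ over nonzero values are affine. Hence non-constant spheres lie in $\{w=0\}$, away from $\bT$, and some disk component must be non-constant. There are no non-constant spheres in $\cX_-$. Each sphere $C$ contributes $2D\cdot C\ge0$ to the index, by Lemma \ref{modif}.

Let $u$ be a non-constant disk component. Then $w\circ u$ is a Blaschke product of some degree $d\ge0$, and \eqref{maslov} gives
$$\operatorname{ind}(u)=2d+2\,u\cdot D,\qquad u\cdot D\ge0.$$
If $d=0$, then $u$ lies in a fiber of $w$ over the unit circle. The functions $\zeta_j\circ u$ are then Blaschke products, not all constant, of total degree $u\cdot D$. In either case $\operatorname{ind}(u)\ge2$, which proves the first assertion.

Suppose the total index is two. Then only one disk component $u$ is non-constant, and by stability it is the only disk component. It has index two, and $D\cdot C=0$ for every sphere $C$.

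If $d=0$, one of the $\zeta_j\circ u$ has degree one and the others are constant. No sphere can be attached, since $w\circ u\neq0$. This is case (1).

If $d=1$, then $u$ avoids $D$, and after reparametrization $w\circ u(t)=t$. The divisor of $w$ is $\sum_i\sD_i$. So $u$ meets the toric boundary only at $t=0$, where it meets a single $\sD_i$ with multiplicity one. Therefore $t^{-v_i}\cdot u(t)$ is a holomorphic map $\DD\to\TT$ with boundary in $\bT$, and it is constant by the maximum principle. Spheres can be attached only at $u(0)\notin D$. A sphere which is not contained in $D$ and has $D\cdot C=0$ is disjoint from $D$. By induction along the tree, all spheres lie in $X$. This is case (2).

Conversely, all the listed configurations have index two by \eqref{maslov}.
\end{proof}

\begin{corollary}\label{wall}
The wall is $H=B_0\cap\{r_2=0\}$, and the chambers are $B_+$ and $B_-$.
\end{corollary}

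\begin{proof}
By Lemma \ref{disks}, $H$ does not meet $B_\pm$. If $r\in B_0$ and $r_2=0$, then $F_r$ contains a point $p$ in the open stratum of some $\sD_i$. Choose $v_k$ spanning a two-dimensional cone of $\Sigma$ with $v_i$. Then $t\mapsto t^{v_k-v_i}\cdot p$ is a non-constant disk in $\sD_i\cap X$ with boundary in $T^{n-1}\cdot p\subset F_r$. It avoids $D_0+D$, so it has index zero.
\end{proof}

The map $X\to\Spec H^0(X,\mathcal O)$ is proper, because $|\Sigma|$ is convex, and it contracts every connected compact curve. Hence the stable disks listed in Lemma \ref{disks} all lie in one compact subset of the smooth locus of $\cX$. Gromov compactness applies, and the invariants $n_\beta$ are defined.

\begin{prop}\label{count}
For both $\cX=X$ and $\cX=X'$, the invariants of $F_r$ are as follows.
\begin{enumerate}
\item If $r\in B_-$, then $n_{\beta_0}=n_{\beta'_j}=1$, and all other invariants vanish.
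\item If $r\in B_+$, then $n_{\beta_i}=n_{\beta'_j}=1$. The other invariants vanish except in the classes $\beta_i+\alpha$, where $\alpha\in H_2(X,\Z)$ is represented by rational curves. For these, $n_{\beta_i+\alpha}$ equals the corresponding invariant of $(X,\bT)$.
\end{enumerate}
\end{prop}

\begin{proof}
The disks in case (1) of Lemma \ref{disks} represent $\beta'_j$, since $\Phi$ commutes with $t^{v'_j}$. For $r\in B_-$, those in case (2) come from disks in $V$ which map isomorphically to $\Delta_r$, so they represent $\beta_0$. For $r\in B_+$ they represent $\beta_i+\alpha$, where $\alpha$ is the class of the spheres, because $\Phi$ preserves the divisors $\sD_k$. Different pairs $(i,\alpha)$ are distinguished by their boundaries and their intersection numbers with the $\sD_k$. No other class of index two contains a stable disk.

Non-constant spheres have positive area. So each of the classes $\beta_i$ and $\beta'_j$ contains only the disks $t^v\cdot p$ for one ray $v$, and there is one such disk for each position $p$ of the marked point. In the affine chart $\C\times(\C^\times)^{n-1}$ of $v$, these are the disks of Section \ref{sec:GW}(a). Their linearized problem is a sum of rank one problems of indices $2,0,\dots,0$, so they are regular. Hence the invariant is $1$.

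Finally, let $r\in B_+$ and $\beta=\beta_i+\alpha$. Lemma \ref{disks} shows that $\Phi$ identifies $\cM_1(F_r,\beta)$ in $\cX$ with $\cM_1(\bT,\beta)$ in $X$. Since $\Phi$ need not extend holomorphically beyond $w^{-1}(\Delta_r)$, we check that the Kuranishi charts stay in this region as well.

Every component of these stable disks meets $\{w=0\}$. We may therefore choose the obstruction spaces so that their supports are mapped by $w\circ u$ into a compact subset $A$ of the interior of $\Delta_r$. If $\bar\partial u\in E(u)$, then $w\circ u$ is holomorphic wherever its value lies outside $A$. The maximum principle again confines $u$ to $w^{-1}(\Delta_r)$. Moreover $u$ avoids $D$, being close to a stable disk which does. The same argument applies to $\bT$, with $\phi(A)\subset\DD$ in place of $A$.

Thus $\Phi$ identifies the charts of the two moduli spaces, together with their Kuranishi maps, evaluation maps and orientations. The virtual counts are therefore equal.
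\end{proof}

In particular, the series
\begin{equation}\label{delta}
\delta_i=\sum_{\alpha\neq0}n_{\beta_i+\alpha}\exp\Big(-\int_\alpha\omega\Big),
\end{equation}
summed over the classes of rational curves in $X$, is independent of $r\in B_+$ and of $K_1$, and is the same for $X$ and $X'$.

If $v_i$ spans an edge of the cone $|\Sigma|$, then $X\to\Spec H^0(X,\mathcal O)$ is an isomorphism over the chart of $v_i$. No compact curve meets that chart, so $\delta_i=0$. Hence the Laurent polynomial $G$ of \eqref{G} is nonzero, also when $\K=\C$.

\subsection{Mirror construction}

We can now prove the theorem of Chan-Lau-Leung.

\begin{theorem}\label{main}
Let $X$ be a toric Calabi-Yau $n$-fold as above, and let $X'$ be its toric modification, with $K_1$ sufficiently large. Define $G$ by \eqref{G} and \eqref{delta}.
\begin{enumerate}
\item The construction of Section \ref{sec:Tduality}, applied to the Gross fibration of $X'$, yields
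$$Y=\{(u,v,z)\in(\K^\times)^2\times(\K^\times)^{n-1}:\ uv=G(z)\}.$$
The functions which are regular on both chambers form the coordinate ring of its partial compactification
$$\check X=\{(u,v,z)\in\K^2\times(\K^\times)^{n-1}:\ uv=G(z)\}.$$

\item For the Gross fibration of $X$ there is a canonical map $\rho:\check\mu^{-1}(B_0-H)\to\check X$ which pulls back the holomorphic volume form
$$\check\Omega=\operatorname{Res}\frac{\der\log z_1\wedge\dots\wedge\der\log z_{n-1}\wedge\der u\wedge\der v}{uv-G(z)}$$
to the semi-flat volume form.

\item The superpotential of $X$, that is, the Fourier transform of $\mathcal F_X$, equals $\rho^*(C_0u)$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this subsection.

\subsubsection{The corrected coordinates}
For $k=0,\dots,n-1$ we have
$$(\beta_i+\alpha)\cdot D_k=\delta_{0k},\qquad \beta'_j\cdot D_k=\delta_{jk}.$$
Substitute Proposition \ref{count} and \eqref{weights} into \eqref{FT}. For $X'$ we get $\tilde z_j=C'_jz_j$ for $j\ge1$, over both chambers. For both $X$ and $X'$ we get
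\begin{equation}\label{z0}
\tilde z_0=\begin{cases}
Z_{\beta_0}=C_0z_0&\text{over }B_-,\\[2pt]
\sum_{i=0}^{m-1}(1+\delta_i)Z_{\beta_i}=C_0z_0\,G(z)&\text{over }B_+.
\end{cases}
\end{equation}

\subsubsection{The mirror $\check X$}
Let $R_\pm$ be the Laurent polynomial ring of the chamber $B_\pm$. Write $u$ for $z_0\in R_-$, and $v$ for $z_0^{-1}\in R_+$. Matching the $\tilde z_j$ for $j\ge1$ identifies the two copies of $\mathcal A=\K[z_1^{\pm1},\dots,z_{n-1}^{\pm1}]$. Matching $\tilde z_0$ gives $uv=G$, by \eqref{z0}. Thus, inside the common fraction field,
$$R_-=\bigoplus_{k\in\Z}\mathcal A\,u^k,\qquad R_+=\bigoplus_{k\in\Z}\mathcal A\,G^{-k}u^k.$$
These rings generate
$$R=R_-[G^{-1}]=\mathcal A[u^{\pm1},v^{\pm1}]/(uv-G),$$
which is the coordinate ring of $Y$. Intersecting them degree by degree gives
$$R_-\cap R_+=\mathcal A\oplus\bigoplus_{k>0}\big(\mathcal A\,u^k\oplus\mathcal A\,v^k\big)=\mathcal A[u,v]/(uv-G),$$
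which is the coordinate ring of $\check X$. This proves (1).

\begin{remark}\label{rings}
In \cite[Sections 2.3 and 4.6.3]{CLL} the ring of the mirror is described in three ways: as generated by the $\tilde z_k^{\pm1}$, as a fiber product, and as the coordinate ring of $Y$. Strictly speaking these are three different rings, and we have computed each of them. The first is $R_-$, and the second is $R_-\times_RR_+=R_-\cap R_+$. The third is obtained from the first by inverting $G$, which is necessary for $\tilde z_0^{-1}$ to be regular over $B_+$.
\end{remark}

\subsubsection{The volume form and the superpotential}
Define $\rho$ by keeping $z_1,\dots,z_{n-1}$ and setting
$$(u,v)=\begin{cases}(z_0,\ z_0^{-1}G)&\text{over }B_-,\\ (z_0G,\ z_0^{-1})&\text{over }B_+.\end{cases}$$
The Poincar\'e residue $\check\Omega$ is holomorphic and nowhere zero on the smooth locus of $\check X$, which contains $Y$ and the image of $\rho$. Put $\eta=\der\log z_1\wedge\dots\wedge\der\log z_{n-1}$. Since $\eta\wedge\der G=0$, we have
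$$\eta\wedge\der u\wedge\der v=\eta\wedge\der\log u\wedge\der(uv-G)=-\eta\wedge\der\log v\wedge\der(uv-G).$$
So $\check\Omega=\eta\wedge\der\log u$ where $u\ne0$, and $\check\Omega=-\eta\wedge\der\log v$ where $v\neq0$. Using the first expression over $B_-$ and the second over $B_+$ gives $\rho^*\check\Omega=\eta\wedge\der\log z_0$. This proves (2).

In $X$, every class of index two has $\beta\cdot D_0=1$ by \eqref{maslov}. Hence $W=\tilde z_0$, which is $\rho^*(C_0u)$ by \eqref{z0}. This proves (3), and completes the proof of Theorem \ref{main}.\hfill$\square$

\subsubsection{Smoothness}
Smoothness of $\check X$ along $u=v=0$ is stated without proof in \cite{CLL}. The usual tropical argument gives the following. Over $\C$ we make no claim about this locus far from the large radius limit.

\begin{prop}
Over the Novikov field, $\check X$ is smooth. If the series $\delta_i$ converge, then $\check X$ is smooth over $\C$ for the K\"ahler form $s\omega$, for all sufficiently large $s$.
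\end{prop}

\begin{proof}
At a singular point, $G$ and all the $z_j\,\partial G/\partial z_j$ vanish. Writing $a_i$ for the value of the $i$-th term of $G$, this means that $\sum_ia_iv_i=0$. Choose $\xi$ with $\ell_j(\xi)-\ell_0(\xi)=\operatorname{val}z_j$ for $1\le j<n$. By adding a multiple of $\unu$, we may assume that $\xi\in\partial P$.

Since $[\omega]=\sum_i\ell_i(\xi)[\sD_i]$ and $\operatorname{val}(1+\delta_i)=0$, we get $\operatorname{val}a_i=\ell_i(\xi)-\ell_0(\xi)$ for all $i$. The terms of least valuation thus correspond to the facets of $P$ through $\xi$. Their leading coefficients give a linear relation among the generators of a cone of $\Sigma$, which is impossible.

For the second statement, note that the $n_{\beta_i+\alpha}$ do not depend on $s$, so passing to $s\omega$ amounts to setting $T=e^{-s}$. Smoothness is a constructible condition on the coefficients of $G$, and a nonzero convergent series in $T$ does not vanish for small $T>0$.
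\end{proof}

\end{document}
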